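\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The multiplicative Hilbert matrix]
{The spectrum of the multiplicative Hilbert matrix without scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perfekt and Pushnitski proved that the matrix with entries
$(\sqrt{mn}\log(mn))^{-1}$, $m,n\ge2$, has purely absolutely continuous
spectrum $[0,\pi]$ of multiplicity one. They also described the spectrum of a
related one-parameter family. We give a short, self-contained proof of both
results. A rank-one identity turns the power function $x^{-s}$ into an exact
solution of the resolvent equation, and the spectral measure is read off from
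that solution.
\end{abstract}

\maketitle

\section{Introduction}

For $a\ge0$ consider the matrix
\[
M_a=\Bigl(\frac1{\sqrt{mn}\,(a+\log(mn))}\Bigr)_{m,n\ge n_0},
\qquad
n_0=\begin{cases}2,&a=0,\\ 1,&a>0,\end{cases}
\]
acting on $\ell^2$. The matrix $M_0$ is the \emph{multiplicative Hilbert
matrix}. The following statement comprises both main results of Perfekt and
Pushnitski \cite[Theorems 1.1 and 1.2]{PP}.

\begin{theorem}
For every $a\ge0$ the operator $M_a$ is bounded and non-negative. Its
restriction to its spectral subspace for $[0,\pi]$ is unitarily equivalent to
multiplication by the independent variable in $L^2(0,\pi)$. Moreover, there is
$a_*\in[1/\pi,2]$ such that:
\begin{enumerate}
\item[(i)] If $a=0$ or $a\ge a_*$, there is no spectrum outside $[0,\pi]$.
\item[(ii)] If $0<a<a_*$, the spectrum outside $[0,\pi]$ is one simple
eigenvalue $\lambda(a)>\pi$. It is continuous and non-increasing in $a$, and
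$1/a\le\lambda(a)\le\pi+1/a$. It tends to $\pi$ as $a\uparrow a_*$ and to
$\infty$ as $a\downarrow0$.
\end{enumerate}
In particular, the absolutely continuous spectrum is $[0,\pi]$ with
multiplicity one, there is no singular continuous spectrum, and there is no
eigenvalue except the one in \textup{(ii)}.
\end{theorem}

\subsection*{Earlier work}
Brevig, Perfekt, Seip, Siskakis and Vukoti\'c \cite{BPSSV} introduced $M_0$
and proved that it has spectrum $[0,\pi]$ and no eigenvalues. The simplest
previous proof of the full theorem that I know is the original one \cite{PP}.
Apart from the analysis of $\lambda(a)$, it needs:
\begin{enumerate}
\item a reduction to an integral Hankel operator with a zeta-function kernel;
\item the diagonalisation of the model Hankel operator with kernel function
$e^{-t/2}/t$ by the Kontorovich--Lebedev transform;
\item H\"older estimates for Bessel functions of imaginary order;
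\item the main theorem of smooth scattering theory;
\item a separate Mellin transform argument to exclude eigenvalues in $(0,\pi]$.
\end{enumerate}
As noted in \cite{PP}, items (2)--(4) can be replaced by the more involved
results of Howland \cite{Ho} or of Pushnitski and Yafaev \cite{PY}. The
Kato--Rosenblum approach of Fedele and Pushnitski \cite{FP} identifies the
absolutely continuous part but does not exclude singular spectrum. Ma, Lu and
Zu \cite{MLZ} recently proved a Bergman space analogue of the theorem, using
\cite{FP}, Mourre theory, Mellin asymptotics and total positivity. Simplicity
of the spectrum, though not its type, also follows from a general result of
Pushnitski and Treil \cite{PT}.

\subsection*{What is new}
The proof below uses none of (1)--(5). It needs no model operator, no
compactness argument and no theorem from perturbation theory.

The idea is this. We write $M_a$ as an operator $K$ with kernel $1/(x+y)$. A
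rank-one identity exchanges $K-z$ with $K+z$, and the latter is invertible for
$\Re z>0$ because $K\ge0$. This lets us correct the approximate eigenfunction
$x^{-s}$ to an exact solution $u_s$ of $(K-z)u_s=D(s)b$, where $b$ is a cyclic
vector and $D(s)$ is a scalar. Taking an imaginary part then gives
\eqref{wronskian}. That one identity excludes singular spectrum in $(0,\pi]$
and shows that the absolutely continuous spectrum fills the interval.

The new steps are Lemmas \ref{solution} and \ref{measure}. They also show that
the spectral density is strictly positive and real-analytic on $(0,\pi)$, and
give a formula for it, \eqref{density}. The formula involves $(K+E)^{-1}$ for
$E>0$, so it is not the explicit diagonalisation asked for in \cite{PP}.

\subsection*{Borrowed ideas}
The rank-one identity \eqref{lyapunov} and the cyclicity of $b$ are in
\cite{PT}, following the method of \cite{MPT}. Pushnitski \cite{Pu} uses such
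identities to study generalised eigenfunctions of positive Hankel operators.
Playing a change of sign of the spectral parameter against positivity is how
\cite{BPSSV,PP} exclude eigenvalues. Our $u_s$, $D$ and \eqref{wronskian} are
modelled on the Jost solution, Jost function and Wronskian identity for a
half-line Schr\"odinger operator. Sections \ref{sec:setup} and \ref{sec:end}
are variants of elementary arguments in \cite{BPSSV,PP}, and the bound
$\|M_0\|\le\pi$ goes back to Mulholland. Everything we need from these sources
is proved here.

\subsection*{Standard facts}
Inner products are linear in the first variable. Besides elementary analysis,
we use three textbook facts; for the last two see \cite[Chapter 3]{Te}.
\begin{itemize}
\item \emph{Schur's test.} Suppose a symmetric kernel $k\ge0$ and a function
$w>0$ satisfy $\int k(x,y)w(y)\,d\mu(y)\le Cw(x)$. Then $k$ defines an
operator of norm at most $C$ on $L^2(\mu)$.
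\item \emph{The spectral theorem.} A bounded self-adjoint operator $K$ with a
cyclic vector $b$ is unitarily equivalent to multiplication by the independent
variable in $L^2(\sigma)$, where the measure $\sigma$ is defined by
\begin{equation}\label{m}
m(z):=\ip{(K-z)^{-1}b}{b}=\int\frac{d\sigma(E)}{E-z},\qquad \Im z>0.
\end{equation}
\item \emph{Stieltjes inversion.} If $m$ extends continuously to an open real
interval, then $d\sigma(E)=\pi^{-1}\Im m(E)\,dE$ on that interval.
\end{itemize}

\section{Boundedness, positivity and a cyclic vector}\label{sec:setup}

Fix $a\ge0$ and put
\[
x_n=\frac a2+\log n,\qquad \mu=\sum_{n\ge n_0}\frac1n\,\delta_{x_n}.
\]
The unitary map $f\mapsto(n^{-1/2}f(x_n))_{n\ge n_0}$ from $L^2(\mu)$ to
$\ell^2$ identifies $M_a$ with
\[
(Kf)(x)=\int\frac{f(y)}{x+y}\,d\mu(y).
\]
We shall compare this with Euler's integral
\begin{equation}\label{euler}
\int_0^\infty\frac{y^{-s}}{x+y}\,dy=z(s)\,x^{-s},
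\qquad z(s):=\frac{\pi}{\sin\pi s},
\end{equation}
which holds for $x>0$ and $s$ in the strip $S=\{0<\Re s<1\}$.

\begin{lemma}\label{basic}
The operator $M_a$ is bounded, non-negative and injective. Its spectral
subspace for $(\pi,\infty)$ has dimension at most one. If $a=0$ or $a\ge2$,
then $\|M_a\|\le\pi$.
\end{lemma}

\begin{proof}
Let $a=0$ or $a\ge2$. The mass $1/n$ of each atom of $\mu$ is at most its
distance from the preceding atom, or from $0$ in the case of the first atom.
Hence $\int F\,d\mu\le\int_0^\infty F\,dy$ for every decreasing $F\ge0$. By
\eqref{euler} with $s=\frac12$, Schur's test with $w(x)=x^{-1/2}$ gives
$\|M_a\|\le\pi$.

Now let $a>0$ be arbitrary. The first row and column of $M_a$ are in $\ell^2$.
The other entries are positive and smaller than the corresponding entries of
$M_0$. So $M_a$ is bounded, and
\begin{equation}\label{hyperplane}
\ip{M_av}{v}\le\pi\|v\|^2\qquad\text{whenever }v_1=0.
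\end{equation}
The spectral subspace for $(\pi,\infty)$ therefore meets the hyperplane
$v_1=0$ only at $0$, and so has dimension at most one.

Finally, for all $a\ge0$ and $v\in\ell^2$,
\begin{equation}\label{form}
\ip{M_av}{v}=\int_0^\infty e^{-at}\Bigl|\sum_{n\ge n_0}v_nn^{-1/2-t}\Bigr|^2dt.
\end{equation}
Termwise integration is allowed because $\ip{M_a|v|}{|v|}<\infty$. If $v_j$ is
the first non-zero entry of $v$, the sum is asymptotic to $v_jj^{-1/2-t}$ as
$t\to\infty$. Thus $\ip{M_av}{v}>0$ for $v\ne0$.
\end{proof}

Write $p_s(x)=x^{-s}$. By the integral test, $p_s\in L^2(\mu)$ when
$\Re s=\frac12+\eps$ with $\eps>0$, and
\begin{equation}\label{norm}
\|p_s\|^2=\sum_{n\ge n_0}\frac1{n\,(a/2+\log n)^{1+2\eps}}
=\frac1{2\eps}+O(1),\qquad \eps\downarrow0.
\end{equation}
In particular, $b(x):=1/x$ belongs to $L^2(\mu)$. Let $B$ be multiplication by
$1/x$ on $L^2(\mu)$. It is bounded, since $x_{n_0}>0$, and has dense range.
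The identity $(\frac1x+\frac1y)\frac1{x+y}=\frac1{xy}$ says that
\begin{equation}\label{lyapunov}
KB+BK=\ip{\,\cdot\,}{b}\,b.
\end{equation}

\begin{lemma}\label{cyclic}
The vector $b$ is cyclic for $K$.
\end{lemma}

\begin{proof}
Let $f\in L^2(\mu)$. By \eqref{lyapunov},
\[
\frac{d}{dt}\,e^{-tK}Be^{-tK}f=-\ip{e^{-tK}f}{b}\,e^{-tK}b.
\]
Since $K$ is non-negative and injective, $e^{-tK}f\to0$ as $t\to\infty$. Hence
\[
Bf=\lim_{T\to\infty}\int_0^T\ip{e^{-tK}f}{b}\,e^{-tK}b\,dt.
\]
So the closed span of $b,Kb,K^2b,\dots$ contains the range of $B$, which is
dense.
\end{proof}

\section{An exact solution of the resolvent equation}

\begin{lemma}\label{solution}
There are analytic functions $s\mapsto g_s\in L^2(\mu)$ and
$s\mapsto D(s)\in\mathbb C$, defined on the whole strip $S$, such that
$u_s:=p_s-Bg_s$ satisfies
\begin{equation}\label{exact}
(K-z(s))\,u_s=D(s)\,b\qquad\text{for }\tfrac12<\Re s<1.
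\end{equation}
\end{lemma}

\begin{proof}
We first compute the error made by $p_s$ alone. Let
$\Delta(y)=\mu((0,y])-y$. Then $\Delta(y)=-y$ near $0$. Since
$\sum_{n\le X}1/n=\log X+\gamma+O(1/X)$, there are constants $\kappa$ and $C$
such that
\[
|\Delta(y)-\kappa|\le Ce^{-y},\qquad y>0.
\]
For $\frac12<\Re s<1$, formula \eqref{euler} and an integration by parts give
\[
\bigl((K-z(s))p_s\bigr)(x)
=\int_0^\infty\frac{y^{-s}}{x+y}\,d\Delta(y)
=-\int_0^\infty\Delta(y)\,\partial_y\frac{y^{-s}}{x+y}\,dy.
\]
Substituting
$\frac{y^{-s}}{x+y}=\frac1x\bigl(y^{-s}-\frac{y^{1-s}}{x+y}\bigr)$, we obtain
\begin{equation}\label{error}
(K-z(s))p_s=c(s)\,b-Bq_s,
\end{equation}
where
\[
c(s)=s\int_0^\infty\Delta(y)\,y^{-s-1}dy,\qquad
q_s(x)=\int_0^\infty(\kappa-\Delta(y))\,\partial_y\frac{y^{1-s}}{x+y}\,dy.
\]
Inserting $\kappa$ has not changed the last integral, because
$y^{1-s}/(x+y)$ vanishes at $y=0$ and at $y=\infty$.

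The integral defining $c$ converges locally uniformly in $S$, so $c$ is
analytic in $S$. Next,
\[
\Bigl|\partial_y\frac{y^{1-s}}{x+y}\Bigr|
=\Bigl|\frac{y^{-s}}{x+y}\Bigl(\frac{x}{x+y}-s\Bigr)\Bigr|
\le\frac{(1+|s|)\,y^{-\Re s}}{x}.
\]
Hence $q_s(x)$ is analytic in $s\in S$ for each $x$, and
\[
|q_s(x)|\le b(x)\cdot C(1+|s|)\int_0^\infty e^{-y}y^{-\Re s}\,dy.
\]
The factor multiplying $b(x)$ is locally bounded in $S$. So the truncations of
$q_s$ to finitely many atoms converge in $L^2(\mu)$, locally uniformly in $s$.
Thus $s\mapsto q_s$ is an analytic $L^2(\mu)$-valued function on $S$.

We now cancel the term $Bq_s$ in \eqref{error}. On $S$ we have
$\Re\sin\pi s>0$, and therefore $\Re z(s)>0$. Since $K\ge0$, the operator
$K+z(s)$ is invertible, and
\begin{equation}\label{D}
g_s:=(K+z(s))^{-1}q_s,\qquad D(s):=c(s)-\ip{g_s}{b}
\end{equation}
are analytic on $S$. By \eqref{lyapunov},
\[
(K-z(s))Bg_s=\ip{g_s}{b}\,b-B(K+z(s))g_s=\ip{g_s}{b}\,b-Bq_s.
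\]
Subtracting this from \eqref{error} gives \eqref{exact}.
\end{proof}

\section{The spectral measure}

Let $m$ and $\sigma$ be given by \eqref{m} for our $K$ and $b$. Put
\[
E(k)=z(\tfrac12+ik)=\frac{\pi}{\cosh\pi k}.
\]
This function maps $(0,\infty)$ bijectively onto $(0,\pi)$, and $E'(k)<0$ for
$k>0$.

\begin{lemma}\label{measure}
For $k>0$ we have $D(\frac12+ik)\ne0$. On $(0,\pi)$ the measure $\sigma$ is
absolutely continuous, with the strictly positive, real-analytic density
\begin{equation}\label{density}
\frac{d\sigma}{dE}(E(k))=\frac{|E'(k)|}{2\pi\,|D(\frac12+ik)|^2}.
\end{equation}
Moreover, $\pi$ is not an eigenvalue of $K$.
\end{lemma}

\begin{proof}
The function
\[
N(s):=\int x^{-s-1}d\mu(x)-\ip{Bg_s}{b}
\]
is analytic on $S$, and equals $\ip{u_s}{b}$ when $\Re s>\frac12$. Let
$s=\frac12+\eps+ik$ with $0<\eps<\frac12$ and $k\in\mathbb R$. Take the inner
product of \eqref{exact} with $u_s$ and compare imaginary parts:
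\[
\Im\bigl(N(s)\overline{D(s)}\bigr)=\|u_s\|^2\,\Im z(s).
\]
Here
\begin{equation}\label{imz}
\Im z(s)=\frac{\pi\sin(\pi\eps)\sinh(\pi k)}{|\sin\pi s|^2}.
\end{equation}
Fix $k$ and let $\eps\downarrow0$. The vector $Bg_s$ stays bounded, so
\eqref{norm} gives $2\eps\|u_s\|^2\to1$. Therefore
\begin{equation}\label{wronskian}
\boxed{\;
\Im\Bigl(N(\tfrac12+ik)\,\overline{D(\tfrac12+ik)}\Bigr)
=\frac{\pi^2\sinh\pi k}{2\cosh^2\pi k}=-\frac{E'(k)}2 .\;}
\end{equation}
The right side vanishes only at $k=0$, and there only to first order. Hence
$D(\frac12+ik)\ne0$ for $k\ne0$, and $D$ has at most a simple zero at
$s=\frac12$.

\emph{The interval $(0,\pi)$.}
Fix $k_0>0$. Since $E'(k_0)\ne0$, the function $z(s)$ maps a small disc around
$\frac12+ik_0$ conformally onto a neighbourhood of $E(k_0)$. We may assume
that $D\ne0$ on this disc. By \eqref{imz}, which holds for either sign of
$\eps$, the points of the disc with $\Im z(s)>0$ are exactly those with
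$\Re s>\frac12$. At these points \eqref{exact} gives
\[
m(z(s))=\frac{\ip{u_s}{b}}{D(s)}=\frac{N(s)}{D(s)}.
\]
The right side is analytic in the whole disc. So $m$ extends continuously from
the upper half-plane to $(0,\pi)$. Since
$\Im(N/D)=\Im(N\overline D)/|D|^2$, Stieltjes inversion and \eqref{wronskian}
give absolute continuity and \eqref{density}.

\emph{The endpoint $\pi$.}
Suppose $Kf=\pi f$ with $f\in L^2(\mu)$. The inner product of \eqref{exact}
with $f$, at $s=\frac12+\eps$, reads
\[
(\pi-z(s))\,\ip{u_s}{f}=D(s)\,\ip{b}{f}.
\]
As $\eps\downarrow0$ the left side is $O(\eps^{3/2})$, because
$\pi-z(s)=O(\eps^2)$ and $\|u_s\|=O(\eps^{-1/2})$. Since $D$ has at most a
simple zero at $\frac12$, this forces $\ip{b}{f}=0$. Then
$\ip{K^jb}{f}=\pi^j\ip{b}{f}=0$ for all $j\ge0$, and $f=0$ by
Lemma \ref{cyclic}.
\end{proof}

\section{Proof of the theorem}\label{sec:end}

By Lemmas \ref{basic} and \ref{cyclic}, $M_a$ is bounded, non-negative, and
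unitarily equivalent to multiplication by $E$ in $L^2(\sigma)$. The measure
$\sigma$ has no atom at $0$, because $M_a$ is injective. By
Lemma \ref{measure}, it has no atom at $\pi$ and has a strictly positive
density on $(0,\pi)$. Multiplication by the square root of this density maps
$L^2([0,\pi],\sigma)$ unitarily onto $L^2(0,\pi)$ and commutes with
multiplication by $E$. This proves the assertion about $[0,\pi]$.

If $\|M_a\|=\pi$, there is no other spectrum. If $\|M_a\|>\pi$, then by
Lemma \ref{basic} the rest of the spectrum is one simple eigenvalue, equal to
$\|M_a\|$. Since $\|M_0\|\le\pi$, the case $a=0$ is complete.

For $a>0$ put $\lambda(a)=\|M_a\|=\sup_{\|v\|=1}\ip{M_av}{v}$. By
\eqref{form}, $\lambda$ is a supremum of convex non-increasing functions of
$a$. Being finite, it is convex, non-increasing and continuous on
$(0,\infty)$. We know that $\lambda(a)\ge\pi$, with equality for $a\ge2$. The
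top left entry of $M_a$ gives $\lambda(a)\ge1/a$. It follows that
\[
\{a>0:\lambda(a)=\pi\}=[a_*,\infty)\qquad\text{with }1/\pi\le a_*\le2,
\]
and that $\lambda$ has the limits stated in (ii). Finally, write
$v=v_1e_1+v'$ with $v'_1=0$. By \eqref{hyperplane} and the Cauchy--Schwarz
inequality,
\[
\|M_a^{1/2}v\|\le a^{-1/2}|v_1|+\pi^{1/2}\|v'\|\le(\pi+1/a)^{1/2}\|v\|.
\]
Hence $\lambda(a)\le\pi+1/a$. \qed

\end{document}
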